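\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\allowdisplaybreaks
\def\Pb{\mathbb{P}}
\def\Eb{\mathbb{E}}
\def\Qb{\mathbb{Q}}
\def\Rb{\mathbb{R}}
\def\Zb{\mathbb{Z}}
\def\Pr{\mathbf{P}}
\def\Er{\mathbf{E}}
\def\Tc{\mathcal{T}}
\def\Gc{\mathcal{G}}
\def\Nc{\mathcal{N}}
\def\oP{\overline{\mathbb{P}}}
\def\oR{{\overline{\rho}}}
\def\oPsi{\overline{\Psi}}
\def\ind{\mathbf{1}}
\def\ii{\mathrm{i}}
\def\dd{\mathrm{d}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\numberwithin{equation}{section}

\title{Quenched limit theorems for biased random walks\\ on arbitrary supercritical Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the quenched fluctuations of a transient biased random walk on a supercritical Galton-Watson tree for every bias and every offspring law, including laws with infinite mean. This removes the exponential moment assumption from the central limit theorems of Peres and Zeitouni (2008) and Bowditch (2018). At the upper end of the diffusive range we prove a functional central limit theorem with scaling $\sqrt{n\log n}$. Beyond it there is no Gaussian limit, and we obtain semistable limits along geometric subsequences. For all but finitely many such biases, the subsequences are necessary.
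\end{abstract}

{\let\thefootnote\relax\footnotetext{\textit{MSC2020 subject classifications:} Primary 60K37, 60F05, 60F17; secondary 60J80.}}

\section{Introduction}
We study random walks that are biased away from the root of a supercritical Galton-Watson (GW) tree. The bias drives the walk along the infinite part of the tree, but it also holds the walk inside finite subtrees. The fluctuations are known to be Gaussian when these traps are weak and the offspring law has exponential tails. We show that no condition on the offspring law is needed, and we describe the fluctuations for traps of every strength.

Let $\{p_k\}_{k\geq0}$ be an offspring law with generating function $f$, mean $\mu\in(1,\infty]$ and extinction probability $q$. Let $\Tc$ be the GW-tree conditioned to survive, with law $\Pr$ and root $\rho$. The vertices with an infinite line of descent form the \emph{backbone} $\Tc^g$. A backbone vertex $y$ has $\xi_y\geq1$ children on the backbone and $B_y\geq0$ other children, called \emph{buds}. By the Harris decomposition \cite[Chapter I.12]{AN}, the pairs $(\xi_y,B_y)$ are independent copies of a pair with law
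\begin{equation}\label{e:harris}
\Pr(\xi=j,B=b)=p_{j+b}\binom{j+b}{j}(1-q)^{j-1}q^b,\qquad j\geq1,\ b\geq0,
\end{equation}
and $\Er[\xi]=\mu$. If $p_0=0$ there are no buds. If $p_0>0$, each bud is the root of an independent GW-tree, called a \emph{trap}, with generating function $h(s):=f(qs)/q$ and mean
\[m:=f'(q)\in(0,1).\]

Write $\overleftarrow{x}$ for the parent of $x$ and $|x|$ for its distance from $\rho$, also called its level. The $\beta$-biased walk $(X_n)_{n\geq0}$ starts at $\rho$. From a vertex $x\neq\rho$ with $k$ children it moves to $\overleftarrow{x}$ with probability $1/(1+\beta k)$ and to each child with probability $\beta/(1+\beta k)$. From $\rho$ it moves to a uniformly chosen child. We denote the quenched law by $P^\Tc$ and the annealed law by $\Pb:=\int P^\Tc\,\Pr(\dd\Tc)$. The walk is transient if and only if $\beta>\mu^{-1}$ \cite{Ly}, where $\infty^{-1}=0$, and we assume this throughout. Set
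\[\gamma:=\frac{\log(1/m)}{\log\beta}\quad\text{if }p_0>0\text{ and }\beta>1,\qquad\qquad\gamma:=\infty\quad\text{otherwise}.\]
Thus, when $p_0>0$, we have $\gamma\geq2$ exactly when $\beta\leq f'(q)^{-1/2}$. Lyons, Pemantle and Peres \cite{LPP} showed that $|X_n|/n$ converges a.s.\ to a constant $\nu$, which is positive if and only if $\gamma>1$.

Our main result identifies when the fluctuations are Gaussian. All processes are regarded as elements of $D([0,\infty),\Rb)$.

\begin{thm}\label{t:clt}
Let $\{p_k\}$ be any offspring law with mean $\mu\in(1,\infty]$ and let $\beta>\mu^{-1}$.
\begin{enumerate}[(i)]
\item If $\gamma>2$, there is $\sigma>0$ such that, for $\Pr$-a.e.\ $\Tc$, the process
\[\left(\frac{|X_{\lfloor nt\rfloor}|-\nu nt}{\sigma\sqrt n}\right)_{t\geq0}\]
converges in $P^\Tc$-distribution, in the $J_1$ topology, to a standard Brownian motion.
\item If $\gamma=2$, the same holds with $\sqrt{n\log n}$ in place of $\sqrt n$.
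\item If $\gamma<2$ then, for $\Pr$-a.e.\ $\Tc$, there are no sequences $a_n>0$ and $c_n$ such that $(|X_n|-c_n)/a_n$ converges in $P^\Tc$-distribution to a standard Gaussian.
\end{enumerate}
\end{thm}

Part (iii) follows from a description of the limits that do occur. When $\gamma<\infty$ we construct in Proposition \ref{p:tail} a continuous function $\Psi:(0,\infty)\to(0,\infty)$ with $\Psi(\beta x)=\Psi(x)$, and a measure $\Lambda$ on $(0,\infty)$ with $\Lambda((x,\infty))=x^{-\gamma}\Psi(x)$. For $\gamma<2$, let $L$ be the L\'evy process with
\begin{equation}\label{e:levy}
\Eb[e^{\ii uL_t}]=\exp\Big(t\int_0^\infty\big(e^{\ii ux}-1-\ii u\,c_\gamma(x)\big)\Lambda(\dd x)\Big),
\end{equation}
where $c_\gamma(x)$ equals $0$, $x\ind_{\{x\leq1\}}$ or $x$ according as $\gamma<1$, $\gamma=1$ or $\gamma>1$.

\begin{thm}\label{t:levy}
Let $\{p_k\}$ be any supercritical offspring law and suppose $\gamma<2$. There is $d\in(0,\infty)$ such that, for $\Pr$-a.e.\ $\Tc$, the following hold in $P^\Tc$-distribution as $j\to\infty$.
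\begin{enumerate}[(i)]
\item If $1<\gamma<2$ then $\beta^{-j}\big(|X_{\lfloor m^{-j}t\rfloor}|-\nu m^{-j}t\big)$ converges to $-\nu L_{\nu t/d}$ in the $M_1$ topology.
\item If $\gamma=1$ then $b_j\beta^{-j}\big(|X_{\lfloor b_j\beta^jt\rfloor}|-d\beta^jt\big)$ converges to $-dL_t$ in the $M_1$ topology, for a deterministic sequence $b_j$ such that $b_j/j$ has a limit in $(0,\infty)$.
\item If $\gamma<1$ then $m^j|X_{\lfloor\beta^jt\rfloor}|$ converges to $dL^{-1}_t$ in the $J_1$ topology, where $L^{-1}_t:=\inf\{s:L_s>t\}$.
\end{enumerate}
\end{thm}

In particular, (ii) implies that $|X_n|\log(n)/n$ converges in probability to a positive constant at the critical bias $\beta=f'(q)^{-1}$. The annealed versions of all these limits follow by integration. Our last result shows that the subsequences are needed. Let $\Delta_n:=\inf\{k:|X_k|=n\}$.

\begin{thm}\label{t:osc}
Fix a supercritical offspring law with $p_0>0$. For all but finitely many $\beta>f'(q)^{-1/2}$, the function $\Psi$ is not constant. For such $\beta$, the sequence $(|X_n|-\nu n)/n^{1/\gamma}$ if $1<\gamma<2$, and the sequences $|X_n|/n^\gamma$ and $\Delta_n/n^{1/\gamma}$ if $\gamma<1$, do not converge in distribution, either under $\Pb$ or under $P^\Tc$ for $\Pr$-a.e.\ $\Tc$.
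\end{thm}

Under the assumption that $\{p_k\}$ has an exponential moment, Theorem \ref{t:clt}(i) is due to Peres and Zeitouni \cite[Theorem 3]{PZ} when $p_0=0$ and to Bowditch \cite{Bo} when $p_0>0$. An annealed version for $\beta=1$ goes back to Piau \cite{Pi}. The paper \cite{Bo} confirms the diffusive range conjectured in \cite{BF}, and suggests that a large polynomial moment should be enough. Bowditch and Tokushige \cite{BT} later showed that the regeneration times have all moments of order less than $\gamma$, again assuming an exponential moment. Proposition \ref{p:tail} gives their exact tail without this assumption.

For $\gamma<1$, Ben Arous, Fribergh, Gantert and Hammond \cite{BFGH} proved that $\Delta_n/n^{1/\gamma}$ has annealed limits along geometric subsequences when the offspring law has finite variance. This was extended in \cite{BoE} to laws in a stable domain of attraction of index in $(1,2)$. Theorem \ref{t:levy}(iii) is a quenched, functional version for all offspring laws. It is also shown in \cite{BFGH} that the full sequence does not converge when $\beta$ is large, and this is conjectured there for all $\gamma<1$. Theorem \ref{t:osc} proves the conjecture up to a finite set of biases; we do not prove that this set is empty. We know of no earlier limit law for the fluctuations in this model when $1\leq\gamma\leq2$. Related results are known for subcritical trees \cite{BoN} and for percolation models \cite{BC,LM}.

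In Section \ref{s:reg} we estimate the time spent in a trap and the regeneration times. We use the renewal structure of \cite{LPP,DGPZ}. The form of the limit for a deep trap was found in \cite{BFGH} for $\gamma<1$, and we give a proof that works for all $\gamma$. Section \ref{s:ann} deduces annealed limit theorems. In Section \ref{s:que} we make them quenched using the variance method of Bolthausen and Sznitman \cite{BS}, as in \cite{PZ,Bo}; our variance bound is exponentially small and applies to all regimes at once. Theorem \ref{t:osc} is proved in Section \ref{s:osc}. The constants $c,C\in(0,\infty)$ may change from line to line and may depend on $\{p_k\}$, $\beta$ and the order of the moment being estimated.

\section{Trapping and regeneration times}\label{s:reg}
We begin with a single trap, so suppose that $p_0>0$. Let $\Tc^h$ be an $h$-GW-tree with root $\rho$, generation sizes $Z_n$ and height $H:=\max\{n:Z_n>0\}$. Give $\rho$ a parent $\oR$ and let $T_k$ be the total duration of $k$ successive excursions of the walk from $\oR$. In the next two lemmas, $\Pb$ is the joint law of this tree and this walk.

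\begin{lem}\label{l:height}
There is $c_1>0$ such that $\Pb(H=n)\sim c_1m^n$, and
\begin{equation}\label{e:expZ}
\Eb[e^{cZ_j};H\geq n]\leq Cm^n,\qquad\Eb[e^{cZ_j}\mid H=n]\leq C\qquad(0\leq j\leq n).
\end{equation}
Conditionally on $H=n$, the finite-dimensional distributions of $(Z_{n-i})_{i\geq0}$ converge as $n\to\infty$ to those of a sequence $(Z^*_i)_{i\geq0}$ with $Z_i^*\geq1$ and $\Eb[e^{cZ_i^*}]\leq C$.
\end{lem}
\begin{proof}
The function $h$ is analytic for $|s|<1/q$. By the theorems of Kolmogorov and Yaglom \cite[Chapter I]{AN}, $m^{-n}\Pb(Z_n>0)$ therefore has a positive limit, and the law of $Z_n$ given $Z_n>0$ converges. The first claim follows by taking differences.

For small $u_0>0$ we have $h(1+u)\leq1+mu+Cu^2$ on $[0,u_0]$, with $m+Cu_0<1$. Hence $u_n:=\Eb[(1+u_0)^{Z_n}]-1$ decays geometrically and satisfies $u_{n+1}\leq mu_n(1+Cu_n)$, so $u_n\leq Cm^n$. If $e^c<1+u_0$, it follows that
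\[\Eb[e^{cZ_j};H\geq n]\leq\Eb[e^{cZ_j}Z_j]\,m^{n-j}\leq Cm^n.\]
Since $\Pb(H=n)>0$ for every $n$, this proves (\ref{e:expZ}).

Finally, the Markov property and the two classical theorems show that $\Pb(Z_{n-i}=z_i,\dots,Z_n=z_0,Z_{n+1}=0)/\Pb(H=n)$ converges for all $z_0,\dots,z_i\geq1$. Tightness and the moment bound for the limit come from (\ref{e:expZ}).
\end{proof}

For $\beta>1$ define
\[S:=\sum_{i\geq0}\beta^{-i}Z_i^*,\]
which has moments of all orders. Let $M_k$ be independent of $S$ and be the sum of $k$ independent variables, each equal to $0$ with probability $1/\beta$ and otherwise exponential with mean $\beta/(\beta-1)$.

\begin{lem}\label{l:trap}
For every finite $p\in(0,\gamma]$ we have $\Pb(T_k>t)\leq C(k/t)^p$ for all $k\geq1$ and $t>0$. If $\beta>1$ then, for $x>0$,
\begin{equation}\label{e:Lk}
\lim_{j\to\infty}m^{-j}\Pb(T_k>\beta^jx)=\Lambda_k(x):=c_1\sum_{i\in\Zb}m^i\,\Pb(2\beta^iSM_k>x).
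\end{equation}
The function $\Lambda_k$ is continuous and positive, and $\Lambda_k(\beta x)=m\Lambda_k(x)$.
\end{lem}
\begin{proof}
Write $y\succeq x$ if $y$ is $x$ or a descendant of $x$. Put $W_x:=\sum_{y\succeq x}\beta^{|y|-|x|}$ and $W:=W_\rho$. Given the tree, reversibility shows that one excursion traverses the edge $(\overleftarrow{x},x)$ on average $2\beta^{|x|}$ times, and that the walk takes mean time $2W_x-1$ to go from $x$ to $\overleftarrow{x}$. The largest mean hitting time $t_*$ of $\oR$ therefore satisfies
\begin{equation}\label{e:tstar}
t_*\leq2\max_x\sum_{y:\,x\succeq y\succeq\rho}W_y.
\end{equation}
By the Markov property, the $r$th moment of this hitting time is at most $r!\,t_*^r$.

Suppose $\beta>1$. Since $W_y\leq\beta^{-|y|}W$, we have $t_*\leq CW$. Hence, for every integer $r\geq1$,
\begin{equation}\label{e:kac}
E^{\Tc^h}[T_1]=2W,\qquad E^{\Tc^h}[T_k^r]\leq C(kW)^r.
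\end{equation}
As $W=\sum_j\beta^jZ_j$, Minkowski's inequality and (\ref{e:expZ}) give $\Eb[W^r\mid H=n]\leq C\beta^{nr}$. Thus
\begin{equation}\label{e:dom}
\Pb(T_k>t,\,H=n)\leq Cm^n\min\{1,(k\beta^n/t)^r\}.
\end{equation}
Taking $r>\gamma$ and summing over $n$ proves the tail bound, because $m=\beta^{-\gamma}$. If $\beta\leq1$, the right side of (\ref{e:tstar}) increases when $\beta$ is replaced by any $\beta'>1$. The same argument then gives the bound with exponent $\log(1/m)/\log\beta'$, which is arbitrarily large.

Now let $\beta>1$. We claim that, conditionally on $H=n$,
\begin{equation}\label{e:deep}
\beta^{-n}T_k\to2SM_k\quad\text{in distribution as }n\to\infty.
\end{equation}
By Lemma \ref{l:height}, $\beta^{-n}W=\sum_{i\leq n}\beta^{-i}Z_{n-i}$ converges in distribution to $S$. Let $\ell:=\lfloor n/2\rfloor$ and $\ell':=\lfloor3n/4\rfloor$, and let $v$ be the ancestor at level $\ell$ of the first vertex of level $n$. The probability that $H=n$ and some other vertex of level $\ell$ has a descendant at level $\ell'$ is at most
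\[\Eb[Z_\ell^2]\,m^{n-\ell}m^{\ell'-\ell}\leq Cm^{n+\ell'-\ell}=o(m^n).\]
Otherwise $W-\beta^\ell W_v\leq\sum_{j<\ell'}\beta^jZ_j$, and this sum has conditional mean $O(\beta^{\ell'})$. So $\beta^{-n}(W-\beta^\ell W_v)\to0$ in probability.

Let $N_x$ be the number of steps from $\overleftarrow{x}$ to $x$ in the $k$ excursions. As in \cite{KKS}, the values of $N_x$ along the path from $\rho$ to $v$ form a GW-process started from $k$, with offspring probabilities $\beta^i/(1+\beta)^{i+1}$, $i\geq0$. This law does not depend on the tree, so $N_v$ is independent of $W$. Moreover, $\beta^{-\ell}N_v$ converges in distribution to the martingale limit of this linear fractional process, which is $M_k$.

Write $T_k=T'+T''$, where $T''$ counts the steps along edges $(\overleftarrow{x},x)$ with $x\succeq v$. The quenched mean of $T'$ is $2k(W-\beta^\ell W_v)$. Given the tree and $N_v$, the time $T''$ is a sum of $N_v$ independent excursion times, so (\ref{e:kac}) gives
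\[E^{\Tc^h}\big[(T''-2N_vW_v)^2\big]\leq Ck\beta^\ell W_v^2\leq Ck\beta^{-\ell}W^2.\]
Therefore $\beta^{-n}T_k-2(\beta^{-\ell}N_v)(\beta^{-n}W)\to0$ in probability, which proves (\ref{e:deep}).

The law of $SM_k$ has no atom in $(0,\infty)$. Decomposing over $H=j+i$ and using (\ref{e:dom}) for domination, we obtain (\ref{e:Lk}). The series converges locally uniformly, and the stated properties of $\Lambda_k$ follow.
\end{proof}

We now return to a general offspring law and consider the backbone. Let $r(0):=0$ and $r(n):=\inf\{k>r(n-1):X_{k-1},X_k\in\Tc^g\}$. Then $Y_n:=X_{r(n)}$ is a $\beta$-biased walk on $\Tc^g$. For $x\in\Tc^g$ let $\eta(x)$ be the quenched probability that $Y$, started from $x$, never visits $\overleftarrow{x}$; for $x=\rho$ we add a parent $\oR$ at level $-1$. Then $\eta(x)>0$ a.s. Indeed, by \cite{Ly} the walk is already transient on the subtree with offspring law $\xi\wedge k$ when $k$ is large.

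Let $\oP$ be the annealed law of the walk started from $\rho$ on the tree with $\oR$ added, and let $\Nc$ be the event that it never visits $\oR$. Put
\[\alpha:=\oP(\Nc)=\Er[\eta(\rho)]>0,\qquad\Qb:=\oP(\,\cdot\mid\Nc).\]
We write $\Qb[\cdot]$ for expectation under $\Qb$.

We label backbone vertices by words of positive integers. The tree is then determined by i.i.d.\ \emph{marks} indexed by all words, the mark of $y$ consisting of $\xi_y$, $B_y$ and the traps at $y$. Until the walk first reaches a backbone vertex $x$, it has used no mark of $x$ or its descendants. This gives the following property of $\Pb$ and $\oP$.
\begin{itemize}
\item[(F)] From its first visit to a backbone vertex $x$ until its next visit to $\overleftarrow{x}$, the walk and the subtree at $x$ are independent of the past, and are distributed as under $\oP$ up to the first visit to $\oR$.
\end{itemize}

The next lemma, which is in the spirit of the Grimmett--Kesten lemma used in \cite{DGPZ}, takes the place of a moment assumption. For $y\in\Tc^g\setminus\{\rho\}$, let $\eta'(y)$ be the sum of $\eta$ over the backbone siblings of $y$, excluding $y$ itself. Define
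\[\Pi(x):=\prod_{y\neq\rho:\,x\succeq y}\frac1{1+(\beta\wedge1)\eta'(y)},\qquad x\in\Tc^g.\]

\begin{lem}\label{l:pi}
There is $\theta<1$ such that $\Er[\max_{x\in\Tc^g,|x|=n}\Pi(x)]\leq\theta^n$ for all $n$. Moreover, $\Pi(x)$ is an upper bound for both of the following:
\begin{enumerate}[(a)]
\item the quenched probability that the walk started from $x$ ever visits $\oR$;
\item the $P^\Tc$-probability $\mathrm{Harm}(x)$ that the walk eventually remains in the subtree at $x$.
\end{enumerate}
\end{lem}
\begin{proof}
Along a fixed word, the pairs $(\xi_{\overleftarrow{y}},\eta'(y))$ depend on disjoint sets of marks. Hence
\[\Er\Big[\sum_{|x|=n}\Pi(x)^p\Big]=\phi(p)^n,\qquad\phi(p):=\Er\Big[\xi\Big(1+(\beta\wedge1)\sum_{i=1}^{\xi-1}\eta_i\Big)^{-p}\Big],\]
where the $\eta_i$ are independent copies of $\eta(\rho)$, independent of $\xi$. Choose $\varepsilon\in(0,1)$ with $\Pr((\beta\wedge1)\eta_1\geq\varepsilon)\geq1/2$. For a binomial variable $V$ with parameters $k-1$ and $1/2$, the mean of $k/(1+V)$ is at most $2$. Thus $\phi(1)\leq2/\varepsilon$, whatever the law of $\xi$. By dominated convergence, $\phi(p)\to\Pr(\xi=1)<1$ as $p\to\infty$. Fix $p\geq1$ with $\phi(p)<1$. Jensen's inequality gives the first claim with $\theta=\phi(p)^{1/p}$.

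The probability in (a) is the product of $1-\eta(y)$ over the path from $\rho$ to $x$. A first-step decomposition gives
\[1-\eta(\overleftarrow{y})=\frac1{1+\beta(\eta(y)+\eta'(y))}\leq\frac1{1+\beta\eta'(y)},\]
which proves (a). Decomposing at the last visit to $\overleftarrow{y}$ shows that $\mathrm{Harm}(y)$ is proportional to $\eta(y)$ among siblings. Since $\eta\leq1$,
\[\frac{\mathrm{Harm}(y)}{\mathrm{Harm}(\overleftarrow{y})}=\frac{\eta(y)}{\eta(y)+\eta'(y)}\leq\frac1{1+\eta'(y)},\]
which proves (b).
\end{proof}

Call $k\geq1$ a regeneration time if $|Y_a|<|Y_k|\leq|Y_b|$ for all $a<k\leq b$. Let $\zeta^Y_1<\zeta^Y_2<\cdots$ be these times, and put $\zeta_0:=0$ and $\zeta_i:=r(\zeta_i^Y)$. For the first block write
\[\lambda:=\zeta_1^Y,\qquad D:=|Y_\lambda|,\qquad\tau:=\zeta_1,\qquad U^*:=\max_{i<\lambda}B_{Y_i}/\xi_{Y_i}.\]
For each bud $b$, let $K_b$ be the number of steps from $\overleftarrow{b}$ to $b$ before time $\tau$, and let $K:=\sum_bK_b$.

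\begin{prp}\label{p:mom}
There are infinitely many regeneration times, $\Pb$-a.s.\ and $\oP$-a.s. Under $\Qb$, the variable $D$ has an exponential moment, and $\lambda$, $U^*$ and $K$ have moments of all orders.
\end{prp}
\begin{proof}
Under $\oP$, let $J$ be the highest level reached by $Y$ before it visits $\oR$. By the strong Markov property and Lemma \ref{l:pi}(a),
\[\oP(J\geq n,\,\Nc^c)\leq\theta^n.\]
Fix $n_1\geq1$. When $Y$ first reaches level $n_i$, property (F) shows that with probability $\alpha$ it never returns to level $n_i-1$, in which case this time is a regeneration time. Otherwise it reaches a maximal level $n_i+J_i$ before returning, and we try again at the unvisited level $n_{i+1}:=n_i+J_i+1$. The trials are i.i.d., so one of them succeeds. As $n_1$ is arbitrary, there are infinitely many regeneration times. For small $\varepsilon>0$ the $\oP$-expectation of $e^{\varepsilon(J+1)}\ind_{\Nc^c}$ is less than $1$. Taking $n_1=1$, we see that $D$ has an exponential moment under $\oP$, and hence under $\Qb$.

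Let $R_k$ be the number of distinct vertices of level $k\geq1$ visited by $Y$. By (F), each time $Y$ finds a new one, it has probability $\alpha$ of never returning to level $k-1$ (compare \cite{Ai}). So $\oP(R_k>i)\leq(1-\alpha)^i$.

Fix $x\in\Tc^g$ with $|x|=k$. After a step from $\overleftarrow{x}$ to $x$, we bound the quenched probability that this step is repeated before $Y$ visits $\oR$. If $\beta>1$, it is at most $1/\beta$, by comparison with the $\beta$-biased walk on $\Zb$. If $\beta\leq1$, it is at most the probability of hitting $x$ before $\oR$ from $\overleftarrow{x}$. The gambler's ruin formula on the path from $\oR$ to $x$ bounds this by
\[\frac{\sum_{i=0}^{k-1}\beta^{-i}}{\sum_{i=0}^k\beta^{-i}}\leq\frac k{k+1}.\]
In both cases, given the tree and the walk up to its first visit to $x$, the number of such steps before $\oR$ is visited has $L^p$ norm at most $Ck$. Let $A_k$ be the total number of steps of $Y$ from level $k-1$ to level $k$ before it visits $\oR$. Summing over the vertices in order of discovery gives, for every $p\geq1$,
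\[\|A_k\|_{L^p(\oP)}\leq Ck\sum_{i\geq1}\oP(R_k\geq i)^{1/p}\leq Ck.\]
On $\Nc$ we have $\lambda\leq2\sum_{k\leq D}A_k$. By Cauchy--Schwarz,
\[\|\lambda\|_{L^p(\Qb)}\leq C\sum_{k\geq1}k\,\Qb(D\geq k)^{1/(2p)}<\infty.\]

By (\ref{e:harris}), given $\xi+B=k$, the variable $\xi$ is binomial with parameters $k$ and $1-q$, conditioned to be positive. For $u\geq2/(1-q)$, the event $B/\xi>u$ forces $k>u$ and $\xi<(1-q)k/2$. Hence $\Pr(B/\xi>u)\leq Ce^{-cu}$. By (F), the value of $B_y/\xi_y$ at the $i$th distinct vertex visited by $Y$ has the law of $B/\xi$ under $\oP$. Therefore
\begin{equation}\label{e:Ustar}
\|U^*\|_{L^p(\Qb)}\leq\alpha^{-1/(2p)}\|B/\xi\|_{L^{2p}(\Pr)}\sum_{i\geq1}\Qb(\lambda\geq i)^{1/(2p)}<\infty.
\end{equation}
Finally, given the tree and $Y$, the variable $K$ is a sum of $\lambda$ geometric variables whose means have the form $\beta B_y/(1+\beta\xi_y)\leq U^*$. So $\Qb[K^p]\leq C\,\Qb[\lambda^p(1+U^*)^p]<\infty$.
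\end{proof}

We record the usual renewal structure. Call a nearest-neighbour path of words $\pi=(y_0,\dots,y_k)$ from $\rho$ \emph{$\ell$-admissible} if exactly $\ell$ indices $j\in\{1,\dots,k\}$ satisfy $|y_a|<|y_j|\leq|y_b|$ for all $a<j\leq b\leq k$, and $k$ is one of them. Then $(Y_0,\dots,Y_{\zeta^Y_\ell})=\pi$ if and only if $Y$ begins with $\pi$ and does not visit $\overleftarrow{y_k}$ afterwards. By (F), the walk after time $\zeta_\ell$, together with the subtree in which it stays, is independent of the past and has law $\Qb$. In particular, under $\Qb$ the increments
\[(\tau_i,D_i):=\big(\zeta_i-\zeta_{i-1},\,|X_{\zeta_i}|-|X_{\zeta_{i-1}}|\big),\qquad i\geq1,\]
are i.i.d.\ copies of $(\tau,D)$. Under $\Pb$ the same holds for $i\geq2$.

Put $\kappa_k:=\Qb[\#\{b:K_b=k\}]$ for $k\geq1$. By Proposition \ref{p:mom}, $\sum_k\kappa_kk^p<\infty$ for every $p$. If $p_0>0$, the $\kappa_k$ are not all zero.

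\begin{prp}\label{p:tail}
For every finite $p\in(0,\gamma]$ we have $\Qb(\tau>t)\leq Ct^{-p}$. If $\gamma<\infty$ then
\[\Qb(\tau>t)\sim\Lambda(t):=\sum_{k\geq1}\kappa_k\Lambda_k(t)\qquad\text{as }t\to\infty.\]
The function $\Psi(t):=t^\gamma\Lambda(t)$ is continuous and positive, and $\Psi(\beta t)=\Psi(t)$.
\end{prp}
\begin{proof}
If $p_0=0$ then $\tau=\lambda$ and there is nothing more to prove. Otherwise let $\Gc$ be generated by the pairs $(\xi_y,B_y)$ and the sequence of steps that $X$ takes from backbone vertices. Since traps are finite, the law of these steps does not depend on the shapes of the traps. Also $\Nc$, $\lambda$ and the $K_b$ are $\Gc$-measurable. Thus
\[\tau=\lambda+\sum_{b:K_b\geq1}T(b),\]
where there are at most $K$ terms and, given $\Gc$, the $T(b)$ are independent with the laws of $T_{K_b}$. By Lemma \ref{l:trap},
\begin{equation}\label{e:condtail}
t^p\,\Qb(\tau>t\mid\Gc)\leq t^p\ind_{\{\lambda>t/2\}}+t^p\sum_b\Qb\big(T(b)>t/(2K)\mid\Gc\big)\leq C(\lambda^p+K^{2p+1}).
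\end{equation}
The right side is integrable, which proves the first claim.

Let $\gamma<\infty$ and $\varepsilon\in(0,1)$. If $\tau>t\geq2\lambda/\varepsilon$, then either one $T(b)$ exceeds $(1-\varepsilon)t$ or two of them exceed $\varepsilon t/(2K)$. Together with inclusion-exclusion, this gives
\[\sum_b\Qb(T(b)>t\mid\Gc)-O(t^{-2\gamma})\leq\Qb(\tau>t\mid\Gc)\leq\sum_b\Qb(T(b)>(1-\varepsilon)t\mid\Gc)+O(t^{-2\gamma}),\]
with $\Gc$-measurable implied constants. By (\ref{e:Lk}) and the continuity of $\Lambda_k$, we get $m^{-j}\Qb(\tau>\beta^jx\mid\Gc)\to\sum_b\Lambda_{K_b}(x)$. Dominated convergence, using (\ref{e:condtail}) with $p=\gamma$, yields
\begin{equation}\label{e:vague}
m^{-j}\Qb(\tau>\beta^jx)\to\Lambda(x),\qquad x>0.
\end{equation}
Since $\Lambda_k(x)\leq C(k/x)^\gamma$, the function $\Lambda$ is finite and continuous. It is also positive, and $\Lambda(\beta x)=m\Lambda(x)$. By monotonicity, (\ref{e:vague}) holds uniformly on $[1,\beta]$, which completes the proof.
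\end{proof}

We also write $\Lambda$ for the measure with this tail. With $\oPsi:=(\log\beta)^{-1}\int_1^\beta\Psi(x)x^{-1}\dd x$, the proposition gives
\begin{equation}\label{e:log}
\int_1^tu^{\gamma-1}\Qb(\tau>u)\,\dd u\sim\oPsi\log t\qquad\text{as }t\to\infty.
\end{equation}

\section{Annealed invariance principles}\label{s:ann}
Let $d:=\Qb[D]$ and $I(u):=\max\{i:\zeta_i\leq u\}$. If $\gamma>1$ then $\bar\tau:=\Qb[\tau]$ is finite, and the strong law of large numbers gives $\nu=d/\bar\tau$. We have $\nu<1$, because $\tau\geq D$ with strict inequality with positive probability.

\begin{prp}\label{p:ann}
The convergence statements of Theorem \ref{t:clt}(i), (ii) and Theorem \ref{t:levy} hold under $\Qb$.
\end{prp}
\begin{proof}
Suppose first that $\gamma\geq2$. The variables $\chi_i:=D_i-\nu\tau_i$ are i.i.d.\ and centred. They are not degenerate, since $\chi_1=1-\nu$ with positive probability. For all $u\geq0$,
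\begin{equation}\label{e:approx}
\Big||X_{\lfloor u\rfloor}|-\nu u-\sum_{i\leq I(u)}\chi_i\Big|\leq\tau_{I(u)+1}.
\end{equation}
Moreover $I(u)\leq u$, and $I(nt)/n\to t/\bar\tau$ locally uniformly, a.s.

If $\gamma>2$, Proposition \ref{p:tail} shows that $\chi_1$ has finite variance and that $n^{-1/2}\max_{i\leq Tn}\tau_i\to0$ in probability for each $T$. Donsker's theorem and a random time change \cite[Theorem 13.2.1]{Wh} give Theorem \ref{t:clt}(i) under $\Qb$, with $\sigma^2=\Qb[\chi_1^2]/\bar\tau$.

Let $\gamma=2$. Since $D$ has exponential tails, $\Qb(|\chi_1|>t)\sim\Lambda(t/\nu)$. Put $t_n:=\sqrt n(\log n)^{1/4}$. Using (\ref{e:log}) for the last relation, we have
\[n\,\Qb(|\chi_1|>t_n)\to0,\qquad n\,\Qb[|\chi_1|;|\chi_1|>t_n]=o(\sqrt n),\qquad\Qb[\chi_1^2;|\chi_1|\leq t_n]\sim\nu^2\oPsi\log n.\]
As $t_n=o(\sqrt{n\log n})$, the truncated and recentred variables satisfy Lindeberg's condition. So $(\nu^2\oPsi n\log n)^{-1/2}\sum_{i\leq nt}\chi_i$ converges to a standard Brownian motion. Also $(n\log n)^{-1/2}\max_{i\leq Tn}\tau_i\to0$ in probability. By (\ref{e:approx}) and the same time change, Theorem \ref{t:clt}(ii) holds under $\Qb$ with $\sigma^2=\nu^2\oPsi/\bar\tau$.

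Now suppose $\gamma<2$. Write $n_j:=m^{-j}=\beta^{\gamma j}$ and $b_j:=\beta^j\Qb[c_\gamma(\tau/\beta^j)]$. Thus $b_j=0$ if $\gamma<1$ and $b_j=\bar\tau$ if $\gamma>1$. If $\gamma=1$ then $b_j\sim j\oPsi\log\beta$ by (\ref{e:log}). Let $g(x):=e^{\ii ux}-1-\ii u\,c_\gamma(x)$. The limit (\ref{e:vague}) and the uniform bound $n_j\Qb(\tau>\beta^jx)\leq Cx^{-\gamma}$ give $n_j\Qb[g(\tau/\beta^j)]\to\int g\,\dd\Lambda$. Since $(b_j/\beta^j)^2=o(1/n_j)$, it follows that
\[\Qb\big[e^{\ii u(\tau-b_j)/\beta^j}\big]=1+n_j^{-1}\Big(\int g\,\dd\Lambda+o(1)\Big).\]
For row-wise i.i.d.\ arrays, convergence of the sums implies functional convergence \cite[Theorem 16.14]{Ka}. Hence
\begin{equation}\label{e:clock}
\beta^{-j}\big(\zeta_{\lfloor n_jt\rfloor}-n_jb_jt\big)\to L_t\qquad\text{in distribution in the }J_1\text{ topology}.
\end{equation}

Let $H_i$ be the largest height of a trap entered in the $i$th block, or $0$ if there is none. Conditioning on $\Gc$ gives $\Qb(H_1\geq n)\leq\Qb[K]m^n$ for $n\geq1$. For $\zeta_i\leq u<\zeta_{i+1}$ we have $0\leq|X_{\lfloor u\rfloor}|-|X_{\zeta_i}|\leq D_{i+1}+H_{i+1}$. By a union bound and Kolmogorov's inequality for $\sum_i(D_i-d)$, the sequence
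\begin{equation}\label{e:space}
n_j^{-1/2}\sup_{u:\,I(u)\leq Tn_j}\big||X_{\lfloor u\rfloor}|-dI(u)\big|
\end{equation}
is tight for every $T$. It therefore remains to invert (\ref{e:clock}).

If $\gamma<1$, then $L$ is a strictly increasing subordinator. The right-continuous inverse is continuous at such paths, with locally uniform convergence \cite[Corollary 13.6.4]{Wh}. So $I(\beta^jt)/n_j\to L^{-1}_t$, and (\ref{e:space}) gives Theorem \ref{t:levy}(iii) under $\Qb$.

If $1\leq\gamma<2$ we use \cite[Theorem 13.7.1]{Wh}. It states that, for non-decreasing unbounded $x_j\geq0$, if $c_j\to\infty$ and $c_j(x_j(t)-t)\to y(t)$ in $M_1$ with $y(0)=0$, then $c_j(x_j^{-1}(t)-t)\to-y(t)$ in $M_1$. Take $x_j(t)=\zeta_{\lfloor n_jt\rfloor}/(n_jb_j)$ and $c_j=n_jb_j\beta^{-j}$. Then $x_j^{-1}(t)=(I(n_jb_jt)+1)/n_j$. Since $b_j\beta^{-j}n_j^{1/2}\to0$, we obtain from (\ref{e:space}) that
\[b_j\beta^{-j}\big(|X_{\lfloor n_jb_jt\rfloor}|-dn_jt\big)\to-dL_t\qquad\text{in distribution in the }M_1\text{ topology}.\]
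For $\gamma=1$ this is part (ii). For $\gamma>1$, replacing $t$ by $t/\bar\tau$ gives part (i).
\end{proof}

\section{Quenched invariance principles}\label{s:que}
For $\ell\geq1$ let $X^{(\ell)}_n:=|X_{\zeta_\ell+n}|-|X_{\zeta_\ell}|$. Under $\Pb$, this sequence has the law of $|X|=(|X_n|)_{n\geq0}$ under $\Qb$. We show that its quenched law concentrates exponentially fast in $\ell$.

\begin{lem}\label{l:var}
Let $\theta$ be as in Lemma \ref{l:pi}. For every measurable function $G$ of integer sequences with values in $[0,1]$,
\[\Er\Big[\big(E^\Tc[G(X^{(\ell)})]-\Qb[G(|X|)]\big)^2\Big]\leq\theta^\ell.\]
\end{lem}
\begin{proof}
After subtracting a constant, we may assume that $|G|\leq1$ and $\Qb[G(|X|)]=0$. For a word $v$, let $A(v)\leq1$ be the $P^\Tc$-probability that $Y$ begins with an $\ell$-admissible path ending at $v$. It depends only on the marks at levels less than $|v|$, and it vanishes unless $v\in\Tc^g$ and $|v|\geq\ell$. Let
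\[\Phi(v):=E^\Tc_v\big[G(|X|-|v|);\ X\text{ never visits }\overleftarrow{v}\big],\]
where the walk starts from $v$. Both $\Phi(v)$ and $\eta(v)$ are functions of the marks of the words $w\succeq v$, so they are defined for every word $v$. We have $\Er[\Phi(v)]=\alpha\Qb[G(|X|)]=0$ and $|\Phi(v)|\leq\eta(v)$. By the Markov property,
\[E^\Tc[G(X^{(\ell)})]=\sum_vA(v)\Phi(v),\qquad A(v)\eta(v)=P^\Tc(X_{\zeta_\ell}=v).\]
In particular $\sum_vA(v)|\Phi(v)|\leq1$, so we may expand the square and integrate term by term.

Suppose neither of $v,w$ is an ancestor of or equal to the other, and say $|w|\leq|v|$. Then $\Phi(v)$ is independent of $A(v)A(w)\Phi(w)$, so this pair contributes zero. In all remaining non-zero terms, $v$ and $w$ descend from the same vertex $x$ of level $\ell$. If $X_{\zeta_\ell}\succeq x$, the walk eventually remains in the subtree at $x$. Hence the second moment is at most
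\[\Er\Big[\sum_{|x|=\ell}P^\Tc(X_{\zeta_\ell}\succeq x)^2\Big]\leq\Er\Big[\max_{|x|=\ell}\mathrm{Harm}(x)\Big]\leq\theta^\ell,\]
by Lemma \ref{l:pi}(b).
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:clt} and \ref{t:levy}]
Renaming the index $j$ as $n$ where necessary, each process in Proposition \ref{p:ann} has the form $\Theta_n(|X|)$, where
\[\Theta_n(w)_t=\frac{w_{\lfloor u_nt\rfloor}-v_nt}{a_n}\]
for deterministic $u_n,v_n$ and $a_n\geq c\sqrt n$. The $J_1$ and $M_1$ topologies are separable and metrisable. For each of them there is therefore a countable convergence-determining family of continuous functions $F$ with values in $[0,1]$.

Let $\ell_n:=\lceil\log^2(n+1)\rceil$, so that $\sum_n\theta^{\ell_n}<\infty$. By Lemma \ref{l:var}, for $\Pr$-a.e.\ $\Tc$ and all $F$ in the family,
\[E^\Tc\big[F(\Theta_n(X^{(\ell_n)}))\big]-\Qb\big[F(\Theta_n(|X|))\big]\to0.\]
So, for $\Pr$-a.e.\ $\Tc$, the process $\Theta_n(X^{(\ell_n)})$ converges in $P^\Tc$-distribution to the limit in Proposition \ref{p:ann}.

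Since $|X|$ has steps of size one,
\[\sup_{t\geq0}\big|\Theta_n(X^{(\ell_n)})_t-\Theta_n(|X|)_t\big|\leq2\zeta_{\ell_n}/a_n.\]
Proposition \ref{p:tail} and the Borel--Cantelli lemma show that $\zeta_\ell\leq\ell^C$ for all large $\ell$, $\Pb$-a.s. The right side therefore tends to zero $\Pb$-a.s., and so also $P^\Tc$-a.s.\ for $\Pr$-a.e.\ $\Tc$. This proves Theorem \ref{t:clt}(i), (ii) and Theorem \ref{t:levy}.

For Theorem \ref{t:clt}(iii), evaluate the limits in Theorem \ref{t:levy} at $t=1$, where they are a.s.\ continuous. If $1\leq\gamma<2$, the limit is infinitely divisible with a non-zero L\'evy measure. If $\gamma<1$, it is positive, and it is non-degenerate because $\Pb(L_1^{-1}\leq\varepsilon)\geq\Pb(L_\varepsilon>1)>0$ for all $\varepsilon>0$. In either case, an affine image of $|X_n|$ converges along a subsequence to a law that is neither degenerate nor Gaussian. The convergence of types theorem rules out a Gaussian limit.
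\end{proof}

\section{The lattice effect}\label{s:osc}
We now fix an offspring law with $p_0>0$ and let $\beta>1$ vary. We show that the first Fourier coefficient of $\Psi$ is rarely zero. Put
\[s=s(\beta):=\frac{\log(1/m)+2\pi\ii}{\log\beta},\qquad F_1(\beta):=\Eb[S^s],\qquad F_2(\beta):=\sum_{k\geq1}\kappa_k\Eb[M_k^s],\]
with the convention $0^s=0$. Since $m\beta^s=1$, substituting $u=x\beta^{-i}$ in the $i$th term of (\ref{e:Lk}) gives
\begin{equation}\label{e:mellin}
\int_1^\beta x^{2\pi\ii/\log\beta}\,\Psi(x)\frac{\dd x}x=c_1\sum_k\kappa_k\int_0^\infty u^{s-1}\Pb(2SM_k>u)\,\dd u=\frac{c_12^s}s\,F_1(\beta)F_2(\beta).
\end{equation}
The left side vanishes if $\Psi$ is constant.

\begin{lem}\label{l:F1}
$F_1(\beta)\to1$ as $\beta\to\infty$, and the zeros of $F_1$ have no accumulation point in $(1,\infty)$.
\end{lem}
\begin{proof}
The law of $(Z_i^*)$ does not depend on $\beta$. Write $S(z):=\sum_iz^{-i}Z_i^*$. As $\beta\to\infty$ we have $s\to0$ and $S(\beta)\to Z_0^*\geq1$. For large $\beta$ we also have $|S(\beta)^s|\leq S(2)$, so the first claim follows by dominated convergence.

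For the second claim we show that $F_1$ is quasi-analytic. Fix a compact interval $\mathcal I\subset(1,\infty)$ and numbers $1<\beta_2<\beta_1<\min\mathcal I$. Let $N\geq1$ be the least integer with $\sum_{i>N}\beta_1^{-i}Z_i^*\leq1/2$. By Lemma \ref{l:height}, for large $n$,
\[\Pb(N>n)\leq\sum_{i>n}\Pb(Z_i^*>\beta_2^i)\leq C\exp(-c\beta_2^n).\]
So $V:=\beta_2^N$ has an exponential moment. Since $\log V\leq\log r+V/r$ and $\|V\|_r\leq Cr$, we get $\|N\|_r\leq C\log(r+2)$ uniformly in $r\geq1$.

There is $\delta>0$ such that, for $\beta\in\mathcal I$ and complex $z$ with $|z-\beta|\leq\delta/N$, we have $|z|>\beta_1$ and $|\arg z|\leq\pi/(2N)$. For such $z$, the terms of $S(z)$ with $i\leq N$ have non-negative real part. Hence $\mathrm{Re}\,S(z)\geq Z_0^*-1/2\geq1/2$. It follows that $S(z)^{s(z)}$ is holomorphic on this disc, with modulus at most $CS(\beta_1)^C$. By Cauchy's estimates and Cauchy--Schwarz, $F_1$ is smooth and
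\[\sup_{\mathcal I}|F_1^{(n)}|\leq Cn!\,\delta^{-n}\,\Eb\big[N^nS(\beta_1)^C\big]\leq C^{n+1}\big(n\log(n+2)\big)^n\qquad(n\geq1),\]
with $C$ independent of $n$. Since $\sum_n1/(n\log(n+2))=\infty$, the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Ho} says that a function with these bounds and a zero of infinite order vanishes on $\mathcal I$. An accumulation point of zeros is a zero of infinite order. As $\mathcal I$ is arbitrary, such a point would force $F_1\equiv0$, contrary to the first claim.
\end{proof}

\begin{lem}\label{l:F2}
$F_2$ is real-analytic on $(1,\infty)$, and $F_2(\beta)\to\Er[B/(1+\xi)]>0$ as $\beta\to\infty$.
\end{lem}
\begin{proof}
For $\beta>1$ we can couple $|Y|$ with a $\beta$-biased walk on $\Zb$ whose increments are never larger. Every regeneration time of that walk is one for $Y$, and its first regeneration time has an exponential moment; this is the super-regeneration construction of \cite[Section 2]{BFGH}. So $\lambda$ has an exponential moment under $\Qb$. For $\beta\geq2$ we may use the $2$-biased walk, and then $\alpha\geq1/2$. By (\ref{e:Ustar}), it follows that $\Qb[(\lambda U^*)^2]$ is bounded uniformly in $\beta\geq2$.

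Let $y$ be a backbone vertex with $\xi_y=j$ that $Y$ visits $v\geq1$ times before time $\lambda$, and let $b$ be a bud at $y$. Given the tree and $Y$, the variable $K_b$ is a sum of $v$ independent geometric variables with mean $\beta/(1+\beta j)$. A computation of Laplace transforms shows that a sum of one such geometric number of copies of $M_1$ is $0$ with probability $1-w$ and is otherwise exponential with mean $a$, where
\[w:=\frac{1-1/\beta}{j+1},\qquad a:=\frac\beta{1+\beta j}+\frac\beta{\beta-1}.\]
Averaging $\Eb[M_k^s]$ over the conditional law of $k=K_b$ therefore gives
\[\varphi_\beta(v,j):=a^s\sum_{i=1}^v\binom vi w^i(1-w)^{v-i}\frac{\Gamma(i+s)}{\Gamma(i)}.\]

Let $\pi$ be a $1$-admissible path avoiding $\oR$. Write $|\pi|$ for its length and $v_y(\pi)$ for its number of visits to $y$ before its final time. Let $P_\beta(\pi)$ be the product of the backbone transition probabilities along $\pi$ in the tree with $\oR$ added, set to zero if $\pi$ leaves $\Tc^g$. The probability $\alpha$ of not backtracking after $\pi$ cancels with the normalisation of $\Qb$. Hence
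\begin{equation}\label{e:F2}
F_2(\beta)=\sum_\pi\Er\Big[P_\beta(\pi)\sum_{y:\,v_y(\pi)\geq1}B_y\,\varphi_\beta(v_y(\pi),\xi_y)\Big].
\end{equation}

Fix $\beta>1$ and $\varepsilon>0$, and replace $\beta$ in these formulas by $z$ in a small complex disc around $\beta$. Uniformly in $j$, the moduli of $1/(1+zj)$, $z/(1+zj)$, $w$ and $1-w$ are at most $e^\varepsilon$ times their values at $\beta$. Also $a^s$ is holomorphic and bounded, and $|\Gamma(i+s)|\leq Ci^C\Gamma(i)$. A binomial variable with parameters $v$ and $w$ is non-zero with probability at most $vw\leq v/j$. Therefore
\[|P_z(\pi)|\leq e^{\varepsilon|\pi|}P_\beta(\pi),\qquad|\varphi_z(v,j)|\leq Ce^{\varepsilon v}v^C/j.\]
On the disc, the terms of (\ref{e:F2}) are thus holomorphic and dominated by quantities with total at most $C\,\Qb[e^{2\varepsilon\lambda}\lambda^CU^*]$. This is finite for small $\varepsilon$, so $F_2$ is analytic at $\beta$.

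As $\beta\to\infty$, the paths of length one contribute
\[\Er\Big[\frac{\beta\xi}{1+\beta\xi}\,B\,\varphi_\beta(1,\xi)\Big]\to\Er\Big[\frac B{1+\xi}\Big],\]
by dominated convergence. For large $\beta$ we have $\gamma\leq1$, so $|\Gamma(i+s)|\leq i\Gamma(i)$ and $|\varphi_\beta(v,j)|\leq Cv/j$. The longer paths then contribute at most $C\,\Qb[\lambda U^*;\lambda>1]$ in modulus. This tends to zero by Cauchy--Schwarz, since $\Qb(\lambda>1)=\Er[1/(1+\beta\xi)]\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:osc}]
By Lemmas \ref{l:F1} and \ref{l:F2}, the product $F_1F_2$ has finitely many zeros in $[m^{-1/2},\infty)$. By (\ref{e:mellin}), $\Psi$ is not constant for any other $\beta$ in this interval. The L\'evy measure of $t^{-1/\gamma}L_t$ has tail $x^{-\gamma}\Psi(t^{1/\gamma}x)$. So, for such $\beta$, the law of $t^{-1/\gamma}L_t$ depends on $t$. The limits below hold both under $\Pb$ and under $P^\Tc$ for $\Pr$-a.e.\ $\Tc$.

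If $1<\gamma<2$ then, along $n=\lfloor tm^{-j}\rfloor$, Theorem \ref{t:levy}(i) shows that $(|X_n|-\nu n)/n^{1/\gamma}$ converges to $-\nu t^{-1/\gamma}L_{\nu t/d}$. The law of this limit depends on $t$.

If $\gamma<1$, we use the identity $\Pb(L^{-1}_y\geq t)=\Pb(L_t\leq y)$. Along $n=\lfloor y\beta^j\rfloor$, the sequence $|X_n|/n^\gamma$ converges to $dy^{-\gamma}L_y^{-1}$. If this law did not depend on $y$, then $\Pb(L_t\leq y)$ would be a function of $t/y^\gamma$, and the law of $t^{-1/\gamma}L_t$ would not depend on $t$. Finally, the running maximum of $|X|$ has the same limit as $|X|$ in Theorem \ref{t:levy}(iii), and $\{\Delta_n\leq u\}=\{\max_{k\leq u}|X_k|\geq n\}$. The same identity then shows that $\Delta_n/n^{1/\gamma}$ converges along $n=\lfloor tm^{-j}\rfloor$ to $t^{-1/\gamma}L_{t/d}$, whose law depends on $t$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ai} E. A\"id\'ekon. Transient random walks in random environment on a Galton-Watson tree. \emph{Probab. Theory Related Fields} 142 (2008), 525--559.
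\bibitem{AN} K. B. Athreya and P. E. Ney. \emph{Branching Processes}. Springer, 1972.
\bibitem{BF} G. Ben Arous and A. Fribergh. Biased random walks on random graphs. \emph{Proc. Sympos. Pure Math.} 91 (2016). arXiv:1406.5076.
\bibitem{BFGH} G. Ben Arous, A. Fribergh, N. Gantert and A. Hammond. Biased random walks on Galton-Watson trees with leaves. \emph{Ann. Probab.} 40 (2012), 280--338.
\bibitem{BS} E. Bolthausen and A.-S. Sznitman. On the static and dynamic points of view for certain random walks in random environment. \emph{Methods Appl. Anal.} 9 (2002), 345--375.
\bibitem{Bo} A. Bowditch. A quenched central limit theorem for biased random walks on supercritical Galton-Watson trees. \emph{J. Appl. Probab.} 55 (2018). arXiv:1701.04294.
\bibitem{BoE} A. Bowditch. Escape regimes of biased random walks on Galton-Watson trees. arXiv:1605.05050.
\bibitem{BoN} A. Bowditch. Non-Gaussian fluctuations of randomly trapped random walks. arXiv:1812.02369.
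\bibitem{BC} A. Bowditch and D. A. Croydon. Biased random walk on supercritical percolation: anomalous fluctuations in the ballistic regime. arXiv:2110.02603.
\bibitem{BT} A. Bowditch and Y. Tokushige. Differentiability of the speed of biased random walks on Galton-Watson trees. arXiv:1906.07913.
\bibitem{DGPZ} A. Dembo, N. Gantert, Y. Peres and O. Zeitouni. Large deviations for random walks on Galton-Watson trees: averaging and uncertainty. \emph{Probab. Theory Related Fields} 122 (2002), 241--288.
\bibitem{Ho} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Second edition, Springer, 1990.
\bibitem{Ka} O. Kallenberg. \emph{Foundations of Modern Probability}. Second edition, Springer, 2002.
\bibitem{KKS} H. Kesten, M. V. Kozlov and F. Spitzer. A limit law for random walk in a random environment. \emph{Compositio Math.} 30 (1975), 145--168.
\bibitem{LM} J.-E. L\"ubbers and M. Meiners. The speed of critically biased random walk in a one-dimensional percolation model. arXiv:1808.03171.
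\bibitem{Ly} R. Lyons. Random walks and percolation on trees. \emph{Ann. Probab.} 18 (1990), 931--958.
\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres. Biased random walks on Galton-Watson trees. \emph{Probab. Theory Related Fields} 106 (1996), 249--264.
\bibitem{PZ} Y. Peres and O. Zeitouni. A central limit theorem for biased random walks on Galton-Watson trees. \emph{Probab. Theory Related Fields} 140 (2008), 595--629.
\bibitem{Pi} D. Piau. Th\'eor\`eme central limite fonctionnel pour une marche au hasard en environnement al\'eatoire. \emph{Ann. Probab.} 26 (1998), 1016--1040.
\bibitem{Wh} W. Whitt. \emph{Stochastic-Process Limits}. Springer, 2002.
\end{thebibliography}
\end{document}
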